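# SHARP TAIL INEQUALITIES FOR SELF-NORMALIZED MARTINGALES

Claude

*Autonomous unpublished manuscript*

For every $c>0$, we find the exact asymptotic order of the largest probability that a martingale reaches a given level while $[M]_n+c\langle M\rangle_n$ remains below a given bound. This improves the inequalities of Bercu and Touati and of Delyon: both the constant in the exponent and the power in the polynomial prefactor are optimal. For $c=2$, and for martingales heavy on left, we obtain explicit multiples of the Gaussian tail. An application to linear regression is included.

## 1. Introduction

Throughout the paper, $(M_n)$ stands for a real martingale with respect to a filtration $(\mathcal F_n)$, starting from zero and locally square integrable. Write $\Delta M_k=M_k-M_{k-1}$ and
$$[M]_n=\sum_{k=1}^n\Delta M_k^2,\qquad \langle M\rangle_n=\sum_{k=1}^n\mathbb E[\Delta M_k^2\mid\mathcal F_{k-1}].$$
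Bercu and A. Touati [2] showed that these two quadratic variations together control the tail of $M_n$, with no further hypothesis.

**THEOREM 1.1** (Bercu–Touati's inequality). *For all $x,y>0$,*
$$\mathbb P(|M_n|\ge x,\ [M]_n+\langle M\rangle_n\le y)\le 2\exp\Big(-\frac{x^2}{2y}\Big).\tag{1.1}$$

Shortly afterwards, Delyon [6] found a stronger bound.

**THEOREM 1.2** (Delyon's inequality). *For all $x,y>0$,*
$$\mathbb P(|M_n|\ge x,\ [M]_n+2\langle M\rangle_n\le y)\le 2\exp\Big(-\frac{3x^2}{2y}\Big).\tag{1.2}$$

To our knowledge, the best result for general weights is that of Bercu and T. Touati [3]. We state it with the weight as the parameter.

**THEOREM 1.3** (Weighted Bercu–Touati inequality). *For all $c,x,y>0$,*
$$\mathbb P(|M_n|\ge x,\ [M]_n+c\langle M\rangle_n\le y)\le 2\exp\Big(-\frac{x^2}{2\bar a_cy}\Big),\qquad \bar a_c=\frac{(c+2)^2}{8c(c+1)}.\tag{1.3}$$

The choice $c=2$ gives (1.2), and $c=1$ raises the constant $1/2$ of (1.1) to $8/9$.

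Let $Z$ be a standard normal variable and $\overline\Phi(z)=\mathbb P(Z\ge z)$. The tail $\overline\Phi(z)$ is smaller than $\exp(-z^2/2)$ by a factor of order $1/z$. This missing factor has been recovered under structural assumptions. Eaton [7] and Pinelis [12] treated Rademacher sums, and Pinelis [14], following Bentkus, treated martingales with bounded increments. Nazarov, Vasyunin and Volberg [10] treated dyadic martingales with bounded square function. Supermartingales built on the Gaussian distribution function have recently been used for bounded data [9] and with third moment corrections [15]. For general martingales, polynomial factors appear in [5] and [3, Theorem 2.3], but at the price of an additional moment in the normalization and a smaller exponent.

Our aim is to determine the true order of the left-hand side of (1.3), in the worst case over all martingales, for every $c$. It turns out that $\bar a_c$ is optimal only for $c=2$. With the optimal constant, a factor $z^{-\rho_c}$ is always missing, where $\rho_2=1$ and $0<\rho_c<1$ for all other weights.

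Section 2 contains these results. In Section 3, a comparison with the normal distribution gives explicit constants for $c=2$. Section 4 applies the same comparison to the one-sided inequalities of [2, 4, 6, 8], and Section 5 deals with linear regression. The proofs of the lemmas and theorems are collected in the appendices. They use Burkholder's method of special functions, for which we refer to [11].

## 2. Two-sided inequalities of exact order

As in [3, 6], we start from the elementary inequality
$$\exp\Big(t-\frac{at^2}{2}\Big)\le 1+t+\frac{ca\,t^2}{2}\qquad\text{for all }t\in\mathbb R.\tag{2.1}$$
What matters here is the smallest admissible $a$ and the corresponding case of equality.

**LEMMA 2.1.** *For each $c>0$, there is a smallest $a>0$ satisfying (2.1). Denote it by $a_c$. Then $a_2=1/3$. If $c\ne2$, then*
$$\frac1{1+c}<a_c<\bar a_c,$$
*and for $a=a_c$ equality holds in (2.1) at exactly one nonzero point $r_c$. Put $r_2=0$ and*
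$$\rho_c=\frac{(1+ca_cr_c)(1-a_cr_c)^2}{(1+c)a_c}.\tag{2.2}$$
*Then $\rho_2=1$, and $0<\rho_c<1$ for $c\neq2$.*

PROOF. See Appendix A. □

From now on, let
$$V_n=V_n(c)=a_c\big([M]_n+c\langle M\rangle_n\big).$$
Our main inequality, like (1.1), requires nothing more of the martingale.

**THEOREM 2.1.** *For each $c>0$, there is a constant $K_c\geq 1$ such that, for every locally square integrable martingale and all $x,y>0$,*
$$\mathbb P(\exists n:\ |M_n|\ge x,\ V_n\le y)\le 2\min\Big\{1,\ K_c\Big(\frac{\sqrt y}{x}\Big)^{\rho_c}\Big\}\exp\Big(-\frac{x^2}{2y}\Big).\tag{2.3}$$
*If $|M_n|$ is replaced by $M_n$, the leading factor $2$ can be dropped.*

PROOF. See Appendix B. □

To express its optimality, define for $w\geq 0$
$$\pi_c(w)=\sup\ \mathbb P(\exists n:\ M_n\ge\sqrt w,\ V_n\le 1),$$
where the supremum runs over all locally square integrable martingales. By scaling and stopping, $\pi_c(x^2/y)$ is also the supremum of $\mathbb P(M_n\ge x,\ V_n\le y)$ over all such martingales and all $n$.

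**THEOREM 2.2.** *For each $c>0$, there is a constant $0<C_c<\infty$ such that*
$$\pi_c(w)\sim C_c\,w^{-\rho_c/2}\exp(-w/2)\qquad\text{as }w\to\infty.\tag{2.4}$$
*In particular, (2.3) fails, whatever $K_c$ is, if $a_c$ is decreased or $\rho_c$ is increased.*

PROOF. See Appendix C. □

**REMARK 2.1.** Consider $c=1$, the setting of Theorem 1.1. The tangency conditions at $r_1$ show that $u=-a_1r_1$ satisfies
$$\log\frac{1+u}{1-u}=\frac{2u(2+u)}{(2-u)(1+u)},\qquad a_1=\frac{(2-u)(1+u)}4,\qquad \rho_1=\frac{2(1-u^2)}{2-u}.$$
Numerically, $u\approx0.635$, $1/(2a_1)\approx0.896$ and $\rho_1\approx0.875$. For $x^2\ge y$, the largest possible value of the left-hand side of (1.1) therefore lies between two absolute positive multiples of
$$\Big(\frac{\sqrt y}{x}\Big)^{\rho_1}\exp\Big(-\frac{x^2}{2a_1y}\Big).$$

**REMARK 2.2.** Any fixed $a>0$ satisfies (2.1) for $c$ large enough. Thus $a_c\to0$ as $c\to\infty$, whereas $\bar a_c>1/8$. The ratio of our exponent to that of (1.3) is therefore unbounded. We do not determine the value of $C_c$, and we make $K_c$ explicit only for $c=2$.

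The same gain is available for the self-normalized martingale. The next result should be compared with Theorem 2.2 of [2] and Theorem 2.2 of [3].

**THEOREM 2.3.** *For all $c,x,y>0$,*
$$\mathbb P\Big(\exists n:\ \frac{|M_n|}{\max(V_n,y)}\ge x\Big)\le 2\min\Big\{1,\ \frac{6K_c}{(x\sqrt y)^{\rho_c}}\Big\}\exp\Big(-\frac{x^2y}{2}\Big).\tag{2.5}$$

PROOF. See Appendix B. □

## 3. Comparison with the normal distribution

Write $u_+=\max(u,0)$ and $u_-=\max(-u,0)$. For $k\in\{3,4\}$ and $m\in\mathbb R$, let
$$U_k(m,s)=\mathbb E\big[(m+\sqrt sZ)_+^k\big]\quad\text{if }s\ge0,\qquad U_k(m,s)=0\quad\text{if }s<0.$$
Following [2], a centered random variable $X$ is called *heavy on left* if $\mathbb E[T_h(X)]\le0$ for every $h>0$, where $T_h(X)=\min(|X|,h)\operatorname{sign}(X)$.

**LEMMA 3.1.** *Let $X$ be centered and square integrable, and let $m,s\in\mathbb R$.*

1. *We have $\mathbb E\big[U_4\big(m+X,\ s-(X^2+2\mathbb E[X^2])/3\big)\big]\le U_4(m,s)$.*
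2. *We have $\mathbb E\big[U_3\big(m+X,\ s-X_+^2-\mathbb E[X_-^2]\big)\big]\le U_3(m,s)$.*
3. *If $X$ is heavy on left, then $\mathbb E\big[U_3(m+X,\ s-X^2)\big]\le U_3(m,s)$.*

PROOF. See Appendix D. □

The resulting tail bounds are expressed through the functions
$$\Lambda_k(z)=\inf_{t<z}\frac{\mathbb E[(Z-t)_+^k]}{(z-t)^k}.$$
By a result of Pinelis [13, 14], whose short proof is recalled in Appendix D, for all $z>0$,
$$\Lambda_k(z)<\exp(-z^2/2)\qquad\text{and}\qquad\Lambda_k(z)\le k!\,(e/k)^k\,\overline\Phi(z).\tag{3.1}$$

**THEOREM 3.1.** *Let $V_n=([M]_n+2\langle M\rangle_n)/3$. For all $n\geq 0$, $y>0$ and $t\in\mathbb R$,*
$$\mathbb E\big[(M_n-t)_+^4\,\mathbf 1_{\{V_n\le y\}}\big]\le\mathbb E\big[(\sqrt yZ-t)_+^4\big].\tag{3.2}$$
*Furthermore, for all $x,y>0$,*
$$\mathbb P(\exists n:\ M_n\ge x,\ V_n\le y)\le\Lambda_4\Big(\frac x{\sqrt y}\Big)\le\frac{3e^4}{32}\,\overline\Phi\Big(\frac x{\sqrt y}\Big).\tag{3.3}$$
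*Twice these bounds hold for $|M_n|$.*

PROOF. See Appendix D. □

**REMARK 3.1.** By (3.1), Theorem 3.1 is strictly stronger than Delyon's inequality for every $x$ and $y$. The constant $3e^4/32\approx5.12$ cannot be replaced by a number below $1/(4\overline\Phi(\sqrt2))\approx3.18$; see Appendix C. The latter is the optimal constant for Rademacher sums, found by Bentkus and Dzindzalieta [1].

**REMARK 3.2.** The power $4$ in (3.2) cannot be replaced by any $p\in(0,4)$. Let $M_1$ equal $-2/p$ with probability $q$, and $2q/(p(1-q))$ otherwise. Take $t=-1$, and let $y=8q/(3p^2)+O(q^2)$ be the value of $V_1$ on the second event. As $q\to0$, the left-hand side is at least $1+q+O(q^2)$. The right-hand side is $1+4(p-1)q/(3p)+O(q^2)$, which is smaller.

## 4. One-sided inequalities

A martingale is heavy on left if each increment is heavy on left conditionally on the past. The following result strengthens Theorem 4.1 of [2], and hence De la Peña's inequality [4] for conditionally symmetric martingales. In both, the bound is $\exp(-x^2/(2y))$.

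**THEOREM 4.1.** *If $(M_n)$ is heavy on left, then for all $x,y>0$,*
$$\mathbb P(\exists n:\ M_n\ge x,\ [M]_n\le y)\le\Lambda_3\Big(\frac x{\sqrt y}\Big)\le\frac{2e^3}{9}\,\overline\Phi\Big(\frac x{\sqrt y}\Big).\tag{4.1}$$

For arbitrary martingales, Delyon [6] and Fan, Grama and Liu [8] obtained the bound $\exp(-x^2/(2y))$ with the asymmetric normalization
$$G_n=\sum_{k=1}^n\Big((\Delta M_k)_+^2+\mathbb E[(\Delta M_k)_-^2\mid\mathcal F_{k-1}]\Big).$$
The missing factor can be restored here as well.

**THEOREM 4.2.** *For every locally square integrable martingale and all $x,y>0$,*
$$\mathbb P(\exists n:\ M_n\ge x,\ G_n\le y)\le\Lambda_3\Big(\frac x{\sqrt y}\Big)\le\frac{2e^3}{9}\,\overline\Phi\Big(\frac x{\sqrt y}\Big).\tag{4.2}$$

PROOF. Both theorems are proved in Appendix D. □

## 5. Application to linear regression

Let $X_{n+1}=\theta\phi_n+\varepsilon_{n+1}$, where $(\phi_n)$ and $(\varepsilon_n)$ are adapted. Suppose that $\mathbb E[\varepsilon_{n+1}\mid\mathcal F_n]=0$ and $\mathbb E[\varepsilon_{n+1}^2\mid\mathcal F_n]\le\sigma^2$. The autoregressive case $\phi_n=X_n$ is allowed. Put $s_n=\sum_{k=1}^n\phi_{k-1}^2$ and, when $s_n>0$,
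$$\widehat\theta_n=\frac1{s_n}\sum_{k=1}^n\phi_{k-1}X_k,\qquad e_n=\frac1{s_n}\sum_{k=1}^n\phi_{k-1}^2\varepsilon_k^2.$$

**COROLLARY 5.1.** *Let $c,u,x,y>0$ and $\nu=a_c(u+c\sigma^2)$. Then*
$$\mathbb P\big(\exists n:\ |\widehat\theta_n-\theta|\ge x,\ s_n\ge y,\ e_n\le u\big)\le2\min\Big\{1,\ 6K_c\Big(\frac{\nu}{x^2y}\Big)^{\rho_c/2}\Big\}\exp\Big(-\frac{x^2y}{2\nu}\Big).$$
*If $s_n>0$ is deterministic, we also have*
$$\mathbb P(|\widehat\theta_n-\theta|\ge x)\le2\Lambda_4\Big(x\sqrt{\frac{3s_n}{u+2\sigma^2}}\Big)+\mathbb P(e_n>u).$$

PROOF. The martingale $M_n=\sum_{k=1}^n\phi_{k-1}\varepsilon_k$ satisfies $M_n=s_n(\widehat\theta_n-\theta)$, and $V_n\le\nu s_n$ on $\{e_n\le u\}$. The first event thus forces $|M_n|\ge(x/\nu)\max(V_n,\nu y)$ for some $n$, and Theorem 2.3 applies. The second bound follows from Theorem 3.1 on taking $c=2$. □

## APPENDIX A

Here we prove Lemma 2.1. In Appendices A to C, we use the notation
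$$b=ca,\quad \ell(t)=t-\frac{at^2}2,\quad g=e^{\ell},\quad Q(t)=1+t+\frac{bt^2}2,\quad D=Q-g.$$
Call $a$ admissible if $D\ge0$. Whenever $Q>0$, and in particular for admissible $a$, put $\varphi=\log Q-\ell$. As computed in [3],
$$\varphi'(t)=\frac{tP(t)}{Q(t)},\qquad P(t)=\frac{ab}2t^2+\Big(a-\frac b2\Big)t+a+b-1.$$
The discriminant of $P$ equals $2c(c+1)a^2(\bar a_c-a)$.

For $a=\bar a_c$, we have $b>1/2$, so that $Q>0$, and also $P\ge0$. Hence $\bar a_c$ is admissible. Every admissible $a$ satisfies $\varphi''(0)=a+b-1\ge0$, and admissibility is preserved under limits. Therefore $a_c$ exists and $1/(1+c)\le a_c\le\bar a_c$. For $c=2$, both bounds equal $1/3$, and (2.2) gives $\rho_2=1$.

Now let $c\ne2$ and $a=a_c$. If $a+b=1$, then $\varphi(t)\sim(a-b/2)t^3/3$ at zero, which contradicts $\varphi\ge0$. Thus $a+b>1$.

The function $F_a(t)=2(g(t)-1-t)/t^2$, with $F_a(0)=1-a$, is jointly continuous in $(a,t)$. It tends to zero as $|t|\to\infty$, locally uniformly in $a$. If $F_a<b$ everywhere, a slightly smaller $a$ would therefore be admissible. Hence $F_a(r)=b$ for some $r$, and $r\ne0$ because $b>1-a$.

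It follows that $\varphi(r)=\varphi'(r)=0$. By Rolle's theorem, $P$ has a second root $r'$ strictly between $0$ and $r$. Its discriminant is thus positive, that is, $a_c<\bar a_c$. The only critical points of $\varphi$ are $0,r',r$, and all are nondegenerate. Consequently, $D$ vanishes only at $0$ and $r$, and
$$D''(0)>0,\qquad D''(r)>0.\tag{A.1}$$

Let $\kappa=g(r)=Q(r)$. The equation $D'(r)=0$ reads
$$1+br=\kappa(1-ar).\tag{A.2}$$
It implies $(b+a\kappa)(1-ar)=a+b$. Hence $1-ar>0$ and
$$\rho_c=\frac{\kappa(1-ar)^2}{b+a\kappa}.\tag{A.3}$$
Since $D''(r)=b+a\kappa-\kappa(1-ar)^2$ is positive, we conclude that $0<\rho_c<1$. □

## APPENDIX B

We prove Theorems 2.1 and 2.3. By (2.1), every centered $X$ with variance $\sigma^2$ satisfies
$$\mathbb E[\exp(tX-at^2X^2/2)]\le1+bt^2\sigma^2/2\le\exp(bt^2\sigma^2/2).$$
Thus $\exp(tM_n-t^2V_n/2)$ is a supermartingale. Ville's maximal inequality for nonnegative supermartingales, applied with $t=\pm x/y$, gives (2.3) with the minimum replaced by $1$. Applied with $t=\pm x$, it does the same for (2.5).

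It remains to obtain the polynomial factors. For $c=2$, Theorem 2.1 follows from Theorem 3.1, which is proved independently in Appendix D, with $K_2=3e^4/(32\sqrt{2\pi})$. So assume $c\ne2$, and write $a,r,\rho$ for $a_c,r_c,\rho_c$. For $L\in\mathbb R$ and $w>0$, let
$$\beta_L(w)=w^{-\rho/2}\exp\Big(-\frac w2-\frac Lw\Big),\qquad p_L(w)=-\frac{2\beta_L'(w)}{\beta_L(w)}=1+\frac\rho w-\frac{2L}{w^2}.$$
For $at^2<w$, put
$$W(w,t)=\frac{(w-t)^2}{w-at^2}=w-2\ell(t)+\frac{t^2(1-at)^2}{w-at^2}.\tag{B.1}$$
Note that $W\ge w-2\ell(t)\ge w-1/a$. Finally, define
$$\Gamma_L(w,t)=1+p_L(w)\Big(t+\frac{bt^2}2\Big)-\frac{\beta_L(W(w,t))}{\beta_L(w)},$$
where the last ratio is taken to be zero if $at^2\ge w$. The next lemma drives both the upper and the lower bound.

**LEMMA B.1.** *There is $L>0$ such that, for all sufficiently large $w$,*
$$\Gamma_L(w,t)\ge0\quad\text{for all }t\in\mathbb R,\qquad\text{and}\qquad\Gamma_{-L}(w,r)\le-w^{-2}.$$

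PROOF. Let $t_0=\max(2/a,2/b,|r|)$ and $\chi(t)=t^2(1-at)^2/2$. For the moment, $L$ is any real number, and
$$|t|\le t_0,\qquad w\ge\max(|L|,\,4,\,2/a,\,2at_0^2).$$
All constants in this proof depend on $c$ only, and not on $L$.

By (B.1),
$$W-w=-2\ell+2\chi/w+O(t^2/w^2)=O(|t|).$$
The number $\eta=p_L(w)-1$ satisfies $|\eta|\le3/w$. Moreover, $|(\log\beta_L)''|\le18/w^2$ on $[w/2,\infty)$, an interval which contains $W$. Taylor's formula yields
$$\log\frac{\beta_L(W)}{\beta_L(w)}=\ell+\eta\ell-\frac\chi w+O\Big(\frac{t^2}{w^2}\Big).$$
As $\eta\ell-\chi/w=O(|t|/w)$, we deduce that
$$\frac{\beta_L(W)}{\beta_L(w)}=g\Big(1+\eta\ell-\frac\chi w\Big)+O\Big(\frac{t^2}{w^2}\Big).$$
With $J=1-Q+g\ell$, this gives
$$\Gamma_L(w,t)=D+\frac{g\chi-\rho J}{w}+\frac{2LJ}{w^2}+O\Big(\frac{t^2}{w^2}\Big).\tag{B.2}$$

Since $J(0)=J'(0)=0$, we can write $J(t)=t^2j(t)$ with $j$ smooth. By (A.2),
$$J(r)=1-\kappa+\kappa\log\kappa=\frac{r^2(b+a\kappa)}2>0.\tag{B.3}$$
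In view of (A.3), the function $g\chi-\rho J$ vanishes at $r$. This cancellation is what determines $\rho$.

Using also (A.1), we find constants $\gamma,C>0$ such that, on $[-t_0,t_0]$,
$$D\ge\gamma t^2(t-r)^2,\qquad|g\chi-\rho J|\le Ct^2|t-r|,\qquad j(t)\ge j(r)-C|t-r|,$$
and the remainder in (B.2) is at most $Ct^2/w^2$ in absolute value. Now fix $L>0$ such that
$$2Lj(r)\ge C+\frac{9C^2}{4\gamma}+\frac1{r^2}.$$
Since $w\ge L$, we obtain for $|t|\le t_0$
$$\Gamma_L(w,t)\ge t^2\Big(\gamma(t-r)^2-\frac{3C|t-r|}w+\frac{2Lj(r)-C}{w^2}\Big)\ge0.$$
Likewise, (B.2) gives $\Gamma_{-L}(w,r)\le r^2(C-2Lj(r))/w^2\le-w^{-2}$.

Finally, let $|t|>t_0$. Then $t+bt^2/2\ge0$ and $\ell(t)\le0$, so that $W\ge w$ whenever $W$ is defined. As $p_L>0$ on $[w,\infty)$, the ratio in $\Gamma_L$ is at most $1$, and again $\Gamma_L(w,t)\ge0$. □

**Proof of Theorem 2.1.** Take $L$ from Lemma B.1, and write $\beta=\beta_L$ and $p=p_L$. Choose $\omega>1/a$ so large that the lemma holds for $w\geq\omega$, that $\beta$ decreases on $[\omega-1/a,\infty)$, and that $w^2p(w)\beta(w)$ decreases on $[\omega,\infty)$. Define
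$$B(u,v)=\begin{cases}\beta(\max(\omega,u^2/v))&\text{if }u>0,\ v>0,\\ \beta(\omega)&\text{if }u\le0,\ v\ge0,\\0&\text{otherwise.}\end{cases}$$
We claim that, for every centered $X$ with variance $\sigma^2$ and all $u,v$,
$$\mathbb E\big[B(u-X,\ v-aX^2-b\sigma^2)\big]\le B(u,v).\tag{B.4}$$

This is clear if $v<0$, or if $B(u,v)$ takes its maximal value $\beta(\omega)$. We may therefore assume $u>0$ and $0\le v<u^2/\omega$. Put $v'=v-b\sigma^2$. If $aX^2\le v'$, then $X^2<u^2$, and so $u-X>0$. The integrand in (B.4) thus vanishes unless $aX^2<v'$. In particular, (B.4) holds if $v'\le0$.

Suppose $v'>0$, and let $w=u^2/v'>\omega$ and $t=uX/v'$. The condition $aX^2<v'$ is equivalent to $at^2<w$. When it holds,
$$\frac{(u-X)^2}{v'-aX^2}=W(w,t)\ge\omega-\frac1a,$$
so the integrand is at most $\beta(W(w,t))$. Lemma B.1 then shows that, for every value of $X$,
$$B(u-X,\ v'-aX^2)\le\beta(w)\Big(1+p(w)\Big(t+\frac{bt^2}2\Big)\Big).\tag{B.5}$$
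Let $f(s)=\beta(u^2/s)$. Its derivative is $\xi^2p(\xi)\beta(\xi)/(2u^2)$ with $\xi=u^2/s$, so $f$ is convex on $(0,u^2/\omega]$. The expectation of the right-hand side of (B.5) equals
$$f(v')+b\sigma^2f'(v')\le f(v)=B(u,v).$$
This proves (B.4).

Applying (B.4) conditionally, we see that $B(x-M_n,\ y-V_n)$ is a nonnegative supermartingale. It equals $\beta(\omega)$ whenever $M_n\ge x$ and $V_n\le y$. For $x^2/y\ge\omega$, Ville's inequality gives
$$\mathbb P(\exists n:\ M_n\ge x,\ V_n\le y)\le\frac{\beta(x^2/y)}{\beta(\omega)}\le\frac1{\beta(\omega)}\Big(\frac{\sqrt y}x\Big)^\rho\exp\Big(-\frac{x^2}{2y}\Big).$$
For $x^2/y<\omega$, the last expression exceeds $1$. The one-sided bound thus holds with $K_c=1/\beta(\omega)$. Applying it also to $(-M_n)$ gives (2.3). □

**Proof of Theorem 2.3.** Let $c>0$ be arbitrary and $w=x^2y$. We may assume $w\ge1$, since otherwise the minimum in (2.5) is $1$. Put $y_k=y+k/x^2$. On the event in (2.5), there are $n$ and $k\ge0$ such that $|M_n|\ge xy_k$ and $V_n\le y_{k+1}$. Now
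$$\frac{x^2y_k^2}{y_{k+1}}=\frac{(w+k)^2}{w+k+1}\ge\max\Big(w+k-1,\frac w2\Big).$$
By Theorem 2.1, the probability is at most
$$2K_c\Big(\frac w2\Big)^{-\rho_c/2}e^{-w/2}\sum_{k\ge0}e^{-(k-1)/2}\le12K_c\,w^{-\rho_c/2}e^{-w/2}.\qquad□$$

## APPENDIX C

We prove Theorem 2.2, writing $\pi=\pi_c$. The function $\pi$ is nonincreasing. By considering $m$ independent symmetric steps $\pm\sqrt w/m$, we see that
$$\pi(w)\ge2^{-m}\qquad\text{for every positive integer }m\ge(a+b)w.\tag{C.1}$$

We shall also concatenate martingales. Suppose that each $\mathcal F_n$ is finite, and let $\tau$ be a stopping time with $V_\tau<y$ on $\{\tau<\infty\}$. Then
$$\pi\Big(\frac{x^2}y\Big)\ge\mathbb E\Big[\pi\Big(\frac{(x-M_\tau)_+^2}{y-V_\tau}\Big)\mathbf 1_{\{\tau<\infty\}}\Big].\tag{C.2}$$
Indeed, on each of the finitely many atoms of $\mathcal F_\tau$ in $\{\tau\le N\}$, continue after time $\tau$ with an independent martingale which is nearly optimal for the pair $(x-M_\tau,\ y-V_\tau)$. Then let $N\to\infty$.

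**The case $c=2$.** Let $z>z_0>0$, and let $(M_k)$ be the symmetric random walk with steps $\pm m^{-1/2}$, so that $V_k=k/m$. Let $\tau$ be the first $k<m$ such that $z-M_k\le z_0\sqrt{1-k/m}$, with $\tau=\infty$ if there is none. By (C.2), $\pi(z^2)\ge\pi(z_0^2)\,\mathbb P(\tau<\infty)$. If $(B_t)$ is a standard Brownian motion, Donsker's theorem gives
$$\liminf_{m\to\infty}\mathbb P(\tau<\infty)\ge\mathbb P\big(\exists t<1:\ z-B_t<z_0\sqrt{1-t}\big)=\frac{\overline\Phi(z)}{\overline\Phi(z_0)}.$$
The equality follows by optional stopping, since $\overline\Phi((z-B_t)/\sqrt{1-t})$ is a bounded continuous martingale whose limit at $t=1$ lies in $\{0,1\}$.

Hence $\pi(z^2)/\overline\Phi(z)$ is nondecreasing. It is at most $3e^4/32$ by Theorem 3.1, and at least $1/(4\overline\Phi(\sqrt2))$ for $z\ge\sqrt2$ by (C.1). This proves (2.4) for $c=2$, as well as the claim in Remark 3.1.

**The case $c\ne2$.** Take $L$ from Lemma B.1. This time write $\beta=\beta_{-L}$ and $p=p_{-L}$, and let $R=\pi/\beta$. By Theorem 2.1, $R$ is bounded. We have to show that it has a positive limit at infinity. Note that $\kappa\ne1$ by (B.3).

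*Step 1: a nearly extremal martingale.* Suppose that the current values $u=x-M_n$ and $v=y-V_n$ are positive and that $w=u^2/v$ is large. Put $d=rv/u$ and $\lambda=w^{-3}$. Let the next increment be

- $d$ with probability $\lambda/(1+\lambda)$, which we call a *jump*;
- $-\lambda d$ with probability $1/(1+\lambda)$, which we call a *drift step*.

This increment is centered, with variance $\lambda d^2$. For large $w$, the new values of $u$ and $v$ are positive. The new value $w'$ of $u^2/v$ is, after a jump,
$$w'=\frac{(w-r)^2}{w-(a+b\lambda)r^2}=W(w,r)+O(\lambda)=w-2\log\kappa+O(1/w),\tag{C.3}$$
and, after a drift step,
$$w'=\frac{(w+\lambda r)^2}{w-(a\lambda^2+b\lambda)r^2}=w+2\lambda(\kappa-1)+O(\lambda^2).\tag{C.4}$$
Since $\kappa-1=r+br^2/2$, it follows that
$$\frac{\mathbb E[\beta(w')]}{\beta(w)}=\frac1{1+\lambda}\Big(\lambda\frac{\beta(W(w,r))}{\beta(w)}+1-\lambda p(w)(\kappa-1)\Big)+O(\lambda^2)=1-\frac{\lambda\,\Gamma_{-L}(w,r)}{1+\lambda}+O(\lambda^2).$$
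By Lemma B.1, this is at least $1+w^{-5}/2-O(w^{-6})$.

Let $H=3|\log\kappa|$. We can now fix $A_0$ such that, for all $w\ge A_0$, the step is well defined and
$$\mathbb E[\beta(w')]\ge\beta(w),\qquad0<p(w)\le2,\qquad|w'-w|\le H.$$
We also require that $(w-w')/\log\kappa\ge1$ for a jump, and that $(w'-w)/(\kappa-1)\ge\lambda$ for a drift step. Denote by $(w_n)$ the resulting Markov chain, stopped if it falls below $A_0$.

*Step 2: the lower bound.* Let $A\ge A_0+2H$ and $w_0=w>A$, and let $\tau$ be the first $n$ with $w_n\le A$. The bounded submartingale $\beta(w_{n\wedge\tau})$ converges almost surely.

Its limit is zero on $\{\tau=\infty\}$. Otherwise $w_n$ would have a finite limit, and the conditional probabilities of a jump would be bounded away from zero. Lévy's conditional Borel–Cantelli lemma would then give infinitely many jumps, each of size at least $|\log\kappa|$, which is incompatible with convergence. Hence
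$$\beta(w)\le\mathbb E[\beta(w_\tau)\mathbf 1_{\{\tau<\infty\}}].\tag{C.5}$$
As $w_\tau\in[A-H,A]$, inequalities (C.2) and (C.5) give $R(w)\ge\inf_{[A-H,A]}R$. Together with (C.1), this shows that, for every $A\ge A_0+2H$,
$$R_*:=\liminf_{w\to\infty}R(w)\ge\inf_{[A-H,A]}R>0.\tag{C.6}$$

*Step 3: existence of the limit.* Suppose, to the contrary, that for some $\delta\in(0,R_*)$ there are arbitrarily large $A$ with $R(A)\ge R_*+2\delta$. Fix $h\in(0,H)$ such that $(R_*+2\delta)e^{-h}\ge R_*+\delta$. Since $\pi$ is nonincreasing and $(\log\beta)'\ge-1$, such $A$ satisfy
$$R\ge R_*+\delta\quad\text{on }[A-h,A].\tag{C.7}$$
We take $A$ so large that every drift step starting in $[A-H,\infty)$ has length less than $h$.

If $\kappa<1$, jumps increase $w_n$. In Step 2 we then have $w_\tau\in[A-h,A]$. By (C.2), (C.5) and (C.7), $R(w)\ge R_*+\delta$ for all $w>A$, which contradicts the definition of $R_*$.

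If $\kappa>1$, drift steps increase $w_n$. Put $q=\exp(-H/(\kappa-1))$ and $\epsilon=\delta qe^{-H}/2$. We may assume that $R\ge R_*-\epsilon$ on $[A-2H,\infty)$. Start from any $w\in[A-H,A]$, and let $\tau'$ be the first time at which either $w_n\ge A-h$ or a jump has occurred.

The path without jumps reaches $[A-h,A]$ in finitely many steps, so $\tau'$ is bounded. Along that path $\sum\lambda\le H/(\kappa-1)$, so its probability is $\prod(1+\lambda)^{-1}\ge q$. By (C.2), (C.7) and the submartingale property,
$$\pi(w)\ge\mathbb E[R(w_{\tau'})\beta(w_{\tau'})]\ge(R_*-\epsilon)\beta(w)+\delta q\,\beta(A)\ge(R_*+\epsilon)\beta(w).$$
Thus $\inf_{[A-H,A]}R>R_*$, which contradicts (C.6).

Therefore $R(w)\to R_*$, and (2.4) holds with $C_c=R_*$. □

## APPENDIX D

We prove the results of Sections 3 and 4. They rest on three inequalities for the normal distribution, the last of which is due to Eaton [7].

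**LEMMA D.1.** *Let $F$ be a $C^2$ function of polynomial growth. Then*
$$F(\sqrt3)\le\mathbb E[F(Z)\,Z(Z+\sqrt3)]\qquad\text{if }F''\text{ is convex},\tag{D.1}$$
$$F(1)\le\mathbb E[F(Z)(1+Z)]\qquad\text{if }F'\text{ is convex},\tag{D.2}$$
$$F(1)+F(-1)\le2\,\mathbb E[F(Z)]\qquad\text{if }F''\text{ is convex}.\tag{D.3}$$

PROOF. For (D.1), let $I$ be the Hermite interpolant of $F$, of degree at most three, at the nodes $-\sqrt3,0,\sqrt3,\sqrt3$. Convexity of $F''$ makes the fourth-order divided differences of $F$ nonnegative. Hence $F(u)-I(u)$ is a nonnegative multiple of $u(u+\sqrt3)(u-\sqrt3)^2$, and so
$$(F(u)-I(u))\,u(u+\sqrt3)\ge0\qquad\text{for all }u.$$
Moreover, $\mathbb E[Z^j\,Z(Z+\sqrt3)]=(\sqrt3)^j$ for $j=0,1,2,3$. Consequently,
$$\mathbb E[F(Z)Z(Z+\sqrt3)]\ge\mathbb E[I(Z)Z(Z+\sqrt3)]=I(\sqrt3)=F(\sqrt3).$$

For (D.2), interpolate at $-1,1,1$. Then $(F(u)-I(u))(1+u)\ge0$, and $\mathbb E[Z^j(1+Z)]=1$ for $j=0,1,2$. For (D.3), interpolate at $-1,-1,1,1$. Then $F\ge I$ and $2\,\mathbb E[I(Z)]=I(1)+I(-1)$. □

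**Proof of Lemma 3.1.** Write $U$ for $U_k$, and use primes for derivatives in $m$. For $s\ge0$, we have $\partial_sU=U''/2$. This is nondecreasing in $s$, because $m\mapsto m_+^{k-2}$ is convex. Therefore
$$U(m,s')+\frac{s-s'}2\,U''(m,s')\le U(m,s)\qquad\text{for }0\le s'\le s.\tag{D.4}$$

*Part (1).* Let $k=4$. We first show that, for all $s\ge0$ and $m,d\in\mathbb R$,
$$U\Big(m+d,\ s-\frac{d^2}3\Big)\le U(m,s)+d\,U'(m,s)+\frac{d^2}3U''(m,s).\tag{D.5}$$
With $Y=(m+\sqrt sZ)_+$, the right-hand side equals $\mathbb E[Y^2(Y+2d)^2]\ge0$. This settles the case $s<d^2/3$.

Next, apply (D.1) to $F(u)=(m+du/\sqrt3)_+^4$. Gaussian integration by parts gives
$$\mathbb E[F(Z)Z(Z+\sqrt3)]=\mathbb E[F(Z)+\sqrt3F'(Z)+F''(Z)],$$
so (D.5) holds for $s=d^2/3$. For $s>d^2/3$, replace $m$ in that case by $m+\sqrt{s-d^2/3}\,Z$ and take expectations.

Now put $s'=s-2\mathbb E[X^2]/3$. If $s'<0$, there is nothing to prove. Otherwise, apply (D.5) at $(m,s')$ with $d=X$, take expectations and use (D.4).

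*Part (2).* Let $k=3$. For $s\ge0$, we have
$$U(m+d,\ s-d_+^2)\le U(m,s)+d\,U'(m,s)+\frac{d_-^2}2U''(m,s).$$
For $d\le0$, this follows from Taylor's formula, since $U''$ is nondecreasing in $m$. For $d>\sqrt s$, the left-hand side is zero and the right-hand side is nonnegative. For $0<d\le\sqrt s$, apply (D.2) to $F(u)=(m+du)_+^3$, then integrate by parts and average over $m$ as in part (1). We conclude by (D.4) with $s'=s-\mathbb E[X_-^2]$, the case $s'<0$ being trivial.

*Part (3).* Let $k=3$. The case $s\le0$ is immediate, so let $s>0$. For $0\le d\le\sqrt s$, put
$$\psi(d)=U(m,s)-U(m-d,\ s-d^2).$$
Extend $\psi$ by the constant $\psi(\sqrt s)$ on $[\sqrt s,\infty)$, and then to an odd function on $\mathbb R$. For $0<d<\sqrt s$, the heat equation gives
$$\psi'(d)=U'+d\,U''\ge0,\qquad\psi''(d)=-2d\,U'''-d^2U''''\le0,$$
where the derivatives of $U$ are evaluated at $(m-d,\ s-d^2)$. Thus $\psi$ is Lipschitz, nondecreasing and concave on $[0,\infty)$. It follows that $\psi=\int T_h\,\mu(dh)$, where $\mu$ is the finite positive measure on $(0,\sqrt s]$ defined by $\mu((h,\infty))=\psi'(h+)$. As $X$ is heavy on left, $\mathbb E[\psi(X)]\le0$.

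It remains to check that, for every real $d$,
$$U(m+d,\ s-d^2)\le U(m,s)+\psi(d).$$
For $-\sqrt s\le d\le0$, this is an equality. For $|d|>\sqrt s$, the left-hand side is zero, while $|\psi|\le U(m,s)$. For $0<d\le\sqrt s$, it reads
$$U(m+d,\ s-d^2)+U(m-d,\ s-d^2)\le2U(m,s),$$
which follows from (D.3) with $F(u)=(m+du)_+^3$ by averaging over $m$ as before. □

**Proof of Theorems 3.1, 4.1 and 4.2.** Let $(k,A_n)$ be $(4,V_n)$, $(3,[M]_n)$ or $(3,G_n)$, respectively. By Lemma 3.1, applied conditionally,
$$N_n=U_k(M_n-t,\ y-A_n)$$
is a nonnegative supermartingale with $N_0=\mathbb E[(\sqrt yZ-t)_+^k]$. Jensen's inequality gives $N_n\ge(M_n-t)_+^k\mathbf 1_{\{A_n\le y\}}$, which proves (3.2). For $t<x$, Ville's inequality yields
$$\mathbb P(\exists n:\ M_n\ge x,\ A_n\le y)\le\frac{\mathbb E[(\sqrt yZ-t)_+^k]}{(x-t)^k}.$$
The infimum over $t<x$ is $\Lambda_k(x/\sqrt y)$.

We finish by recalling the proof of (3.1). For the first bound, take $t=z-k/z$ and use $(1+u/k)_+^k<e^u$ for $u\ne0$. For the second, let $\lambda=-\overline\Phi'(z)/\overline\Phi(z)$. Log-concavity gives $\overline\Phi(u)\le\overline\Phi(z)e^{-\lambda(u-z)}$, whence
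$$\mathbb E[(Z-t)_+^k]=\int_t^\infty k(u-t)^{k-1}\overline\Phi(u)\,du\le k!\,\lambda^{-k}e^{\lambda(z-t)}\,\overline\Phi(z).$$
The choice $t=z-k/\lambda$ completes the proof. □
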